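\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}

\begin{document}
\title[Rotor-Routers and Characteristic Polynomials]
{A Rotor-Router Formula for the Characteristic Polynomial of an Arbitrary Uniform Hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao, Fan, Wang and Zhu computed the characteristic polynomials of starlike hypergraphs from a dollar game. By placing rotors on the edges, we extend their formula to all uniform hypergraphs. The factors are characteristic polynomials of explicit digraphs, which have polynomial size when the cyclomatic number is bounded, and the exponents are explicit integers. For hypergraphs without cycles modulo $k$, such as cored hypergraphs and tight paths, the formula is a closed product over the connected induced subhypergraphs. We also prove that every uniform hypergraph has the same nonzero spectrum, with multiplicities, as some digraph.
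\end{abstract}

\maketitle

\section{Introduction}

Eigenvalues of tensors go back to Qi \cite{Qi} and Lim \cite{Lim}. They are the roots of the characteristic polynomial, which is a resultant. Cooper and Dutle \cite{CD} applied these notions to the adjacency tensor of a $k$-uniform hypergraph $H$. If $H$ has $n$ vertices, then its characteristic polynomial $\phi_H$ has degree $n(k-1)^{n-1}$.

The general tools for computing $\phi_H$ work on this exponential scale. Macaulay's formula and the Koszul complex use matrices of order $\binom{n(k-1)}{n-1}$, and the Poisson formula uses an algebra of dimension $(k-1)^{n-1}$; see \cite{CLO,GKZ}. The trace formulas \cite{SQH,CC} give one coefficient at a time. One would like instead a product of small factors with known exponents.

Bao, Fan, Wang and Zhu \cite[Theorem 5.1]{BFWZ} found such a product for starlike hypergraphs, by combining the Poisson formula with the firing graphs of a dollar game. Chen and Bu \cite{CB} treated pendant edges. Li, Su and Fallat \cite{LSF} settled all hypertrees, where the factors are matching polynomials of subtrees. Beyond hypertrees, results are known for particular families. These include complete $3$-uniform hypergraphs \cite{Z1} and sunflowers \cite{BCL}, as well as powers \cite{CDB} and vertex expansions \cite{LB} of graphs, whose multiplicities are recovered from spectral moments.

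In this paper we remove the hypothesis on the hypergraph. Our main result, Theorem \ref{main}, is a recursion
\[\phi_H=\phi_{H-w}^{\,k-1}\prod_{U\ni w}\theta_U^{\,b_U},\]
where $\theta_U$ is read off from a firing graph of the induced subhypergraph $H[U]$ and $b_U$ is an explicit integer. For a starlike hypergraph with centre $w$ this is the formula of \cite{BFWZ}, factor by factor. The recursion ends at a hypergraph without cycles modulo $k$. For those, Theorem \ref{closed} gives a closed formula which contains the theorem of \cite{LSF}, and shows that this closed formula holds for no other hypergraph. If $k\ge3$ and $H$ has $m\ge 1$ edges and cyclomatic number $\beta$, then the digraphs needed have at most $n(3k)^{3\beta}(km)^{4\beta}$ vertices. Some exponents may be negative. Nevertheless, Theorem \ref{single} shows that $\phi_H$ is always the characteristic polynomial of a single digraph, up to a power of $\la$.

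The plan of evaluating the Poisson formula by a firing game comes from \cite{BFWZ}. The new step is to let each edge pass on $k$ dollars at a time, to its vertices in turn. This is the rule of the rotor-router walk \cite{PDDK,HLM}. Algebraically it is the cyclic matrix factorization of the binomial $y^k-u_1\cdots u_k$, and its use here was suggested by the linear modules of \cite{HUB} and the determinantal Chow forms of \cite{ES}.

Throughout, $k\ge 2$, $[n]=\{1,\dots,n\}$, and $\Omega$ is the group of $k$-th roots of unity. We write $\one_S$ for the indicator vector of a set $S$, $\x_S=\prod_{v\in S}x_v$, $\x^{\cc}=\prod_v x_v^{\cc(v)}$ and $|\cc|=\sum_v\cc(v)$. A digraph $D$ may have loops and multiple arcs, and is identified with its adjacency matrix. We put $\chi(D)=\det(\la I-D)$, which is $1$ if $D$ has no vertices.

\section{Preliminaries}

\subsection{Resultants}
Let $F_1,\dots,F_n$ be forms of positive degrees $d_1,\dots,d_n$ in $x_1,\dots,x_n$. Their resultant is normalized by $\Res(x_1^{d_1},\dots,x_n^{d_n})=1$. It is multiplicative in each argument and homogeneous of degree $\prod_{j\ne i}d_j$ in $F_i$. It is unchanged when forms and variables are renumbered together, and the substitution $x_i\mapsto\delta_ix_i$ multiplies it by $(\delta_1\cdots\delta_n)^{d_1\cdots d_n}$. See \cite[Chapter 3]{CLO} and \cite[Chapter 13]{GKZ}, where the following forms of the Poisson formula can also be found.

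\begin{lem}\label{poisson}
Let $f_i$ and $\bar F_i$ be obtained from $F_i$ by putting $x_n=1$ and $x_n=0$ respectively, and let $\bar R=\Res(\bar F_1,\dots,\bar F_{n-1})$.
\begin{enumerate}
\item[(i)] $\Res(F_1,\dots,F_{n-1},x_n)=\bar R$.
\item[(ii)] If $\bar R\ne0$ and $Z$ is a set of $d_1\cdots d_{n-1}$ distinct common zeros of $f_1,\dots,f_{n-1}$, then $\Res(F_1,\dots,F_n)=\bar R^{\,d_n}\prod_{\x\in Z}f_n(\x)$.
\end{enumerate}
\end{lem}

\subsection{Hypergraphs}
Let $H=(V,E)$ be a $k$-uniform hypergraph with $n$ vertices and $m$ edges. We write $H[U]$ for the subhypergraph induced by $U$, $m(U)$ for its number of edges, and $H-w=H[V\setminus\{w\}]$. The \emph{cyclomatic number} $\beta$ of $H$ is the cycle rank of its vertex-edge incidence graph. It equals $(k-1)m-n$ plus the number of components, and it does not increase on passing to a subhypergraph.

For $\om\in\Omega^E$ put
\[F_v=\la x_v^{k-1}-\sum_{e\ni v}\om_e\x_{e\setminus\{v\}},\qquad \phi_H^\om(\la)=\Res(F_v\colon v\in V).\]
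This is a monic polynomial, taken to be $1$ if $V=\varnothing$. Subhypergraphs inherit $\om$. We omit $\om$ when all $\om_e=1$, and $\phi_H$ is the \emph{characteristic polynomial} of $H$.

\subsection{Cycles modulo $k$}
Given $C\subseteq V$, call an edge \emph{outer} if it is not contained in $C$. Let $E'$ be the set of outer edges, and $m'(U)$ the number of outer edges contained in $U$.

\begin{Def}
The set $C$ is a \emph{base} of $H$ if the only function $z\colon E'\to\Z_k$ with $\sum_{v\in e\in E'}z(e)=0$ for all $v\notin C$ is $z=0$. We call $H$ \emph{$\Z_k$-acyclic} if $\varnothing$ is a base.
\end{Def}

The \emph{$2$-core} of $H$ is the vertex set that remains after repeatedly deleting a vertex of degree at most one, together with its edge.

\begin{lem}\label{base}
\begin{enumerate}
\item[(i)] If $C$ is a base of $H$, then $C\cap W$ is a base of $H[W]$.
\item[(ii)] If $C$ is a base, then the map $\Omega^{V\setminus C}\to\Omega^{E'}$, $\delta\mapsto(\delta_{e\setminus C})_{e\in E'}$, is onto. In particular $|E'|\le|V\setminus C|$.
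\item[(iii)] If $H$ is $\Z_k$-acyclic, then every single vertex forms a base.
\item[(iv)] The $2$-core is a base. If $k\ge3$, it has at most $3\beta$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), extend $z$ by zero. For (ii), the definition says that the dual homomorphism is injective. For (iii), the sums $\sum_{e\ni v}z(e)$ add up to $k\sum_ez(e)=0$, so if all but one of them vanish, then all do.

Let $C$ be the $2$-core and let $z\ne0$ be a function on $E'$. The first deleted vertex that lies in an edge of the support of $z$ lies in exactly one such edge. Hence $C$ is a base. Since $k\,m(C)\ge2|C|$, we have $\beta\ge(k-1)m(C)-|C|\ge(k-2)|C|/k$, which gives the bound.
\end{proof}

For $k=2$ the $\Z_k$-acyclic hypergraphs are the forests. For $k\ge3$ the class is much larger, since it contains every hypergraph with empty $2$-core. Examples are tight paths and all cored hypergraphs, in which each edge has a vertex of degree one. The latter include sunflowers and the powers of arbitrary graphs.

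\section{Poisson formula for characteristic polynomials}

The rotors will apply to the forms
\[G_v=x_vF_v=\la x_v^k-\sum_{e\ni v}\om_e\x_e,\]
in which an edge contributes the same monomial at each of its vertices. For $w\in V$ put
\[\Pi_H^\om=\Res(G_v\colon v\in V),\qquad P_{H,w}^\om=\Pi_H^\om/(\Pi_{H-w}^\om)^k,\]
with $\Pi^\om=1$ for the hypergraph without vertices. The first identity below is the standard factorization of a principal determinant \cite[Chapter 10]{GKZ}.

\begin{lem}\label{mobius}
We have $\Pi_H^\om=\prod_{W\subseteq V}\phi_{H[W]}^\om$. Consequently,
\[\phi_H^\om=\prod_{W\subseteq V}(\Pi_{H[W]}^\om)^{(-1)^{n-|W|}},\qquad
\phi_H=\phi_{H-w}^{\,k-1}\prod_{w\in W\subseteq V}P_{H[W],w}^{\,(-1)^{n-|W|}}.\]
\end{lem}

\begin{proof}
By multiplicativity, $\Pi_H^\om$ is the product over $W$ of the resultant of the forms $F_v$ for $v\in W$ and $x_v$ for $v\notin W$. This resultant is $\phi_{H[W]}^\om$ by Lemma \ref{poisson}(i). M\"obius inversion gives the second identity. In it, the sets $W\not\ni w$ contribute $\phi_{H-w}^{-1}$. For $W\ni w$ write $\Pi_{H[W]}=P_{H[W],w}\Pi_{H[W]-w}^k$. The factors $\Pi_{H[W]-w}^k$ contribute $\phi_{H-w}^k$, which gives the third identity.
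\end{proof}

\section{Firing graphs}

\subsection{Dollar game with rotors}
Fix a total order on $V$. It orders each edge $e$ cyclically, and we let $\sigma_e(v)$ be the successor of $v$ in $e$. Let $C\subseteq V$. If $C\ne\varnothing$, fix a \emph{bank} $w\in C$ and put $B=C\setminus\{w\}$. If $C=\varnothing$, there is no bank and $B=\varnothing$.

A \emph{configuration} is a function $\cc\colon B\to\N$. It is \emph{stable} if $\cc(v)<k$ for all $v\in B$. A \emph{rotor setting} $r$ chooses a vertex $r(e)\in e$ for each outer edge $e$. A \emph{state} is a triple $(v,\cc,r)$, where $v\in V$, $|\cc|\le(k-1)|B|$, and $\cc$ is stable if $v=w$. We think of $v$ as holding a token worth $k$ dollars. States with $v=w$ are \emph{bank states}.

If there is a bank and $|\cc|\le(k-1)|B|+k$, define the state
\[\langle\cc,r\rangle=\begin{cases}
(w,\cc,r),&\text{if $\cc$ is stable},\\
(u,\cc-k\one_u,r),&\text{if $u$ is the first vertex with $\cc(u)\ge k$}.
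\end{cases}\]
The digraph $\D(H,C)$ has the states as vertices. It has one arc leaving $(v,\cc,r)$ for each edge $e\ni v$, as follows.
\begin{enumerate}
\item[(F1)] If $e\subseteq C$, the arc goes to $\langle\cc+\one_{e\cap B},r\rangle$.
\item[(F2)] If $e$ is outer, let $u=\sigma_e(r(e))$, and let $r'$ be obtained from $r$ by changing $r(e)$ to $u$. The arc goes to $\langle\cc,r'\rangle$ if $u$ is the bank, and to $(u,\cc,r')$ otherwise.
\end{enumerate}
When $|C|\le1$ only the token and the rotors remain: the token enters an edge, the rotor of that edge advances, and the token leaves at the vertex indicated.

\begin{Def}
The \emph{basin} of a state $(v,\cc,r)$ is the smallest set $U\supseteq C\cup\{v\}$ that contains every outer edge $e$ with $r(e)\in U$. The \emph{firing graph} $\G(H,C)$ is the subdigraph of $\D(H,C)$ induced by the states with basin $V$.
\end{Def}

A superscript $-$ on one of these digraphs means that its bank states are deleted. For a nonempty $U\subseteq V$ we put $\R_U=\G(H[U],\varnothing)$. If $U$ contains the bank, or $C=\varnothing$, we put $\G_U=\G(H[U],C\cap U)$. The factors in our formulas are
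\begin{equation}\label{factors}
\psi_U=\chi(\R_U),\qquad \theta_U=\chi(\G_U)/\chi(\G_U^-)\quad(w\in U).
\end{equation}
Note that $\psi_U=1$ if $H[U]$ is disconnected.

\begin{exm}\label{tree}
Let $H[U]$ be a hypertree. For each position $v$ of the token, $\R_U$ has exactly one state, in which every rotor points to the vertex of its edge nearest to $v$. So $\R_U$ is obtained from $H[U]$ by replacing each edge with a directed $k$-cycle. These are its only directed cycles. Hence $\psi_U$ is the matching polynomial $\sum_j(-1)^jp_j\la^{|U|-kj}$, where $p_j$ counts the sets of $j$ pairwise disjoint edges of $H[U]$.
\end{exm}

\subsection{Structure of firing graphs}

\begin{prop}\label{blocks}
Let $\D=\D(H,C)$ and $q_U=\prod_{e\not\subseteq U}|e\setminus U|$. Then
\[\chi(\D)=\prod_{U}\chi(\G_U)^{q_U},\qquad \chi(\D^-)=\prod_U\chi(\G_U^-)^{q_U},\]
where $U$ runs over the nonempty sets with $C\subseteq U\subseteq V$.
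\end{prop}

\begin{proof}
Consider an arc along $e$ from $(v,\cc,r)$ to $(v',\cc',r')$, and let $U'$ be the basin of the second state. Then $e\subseteq U'$. This is clear for (F1), and for (F2) it holds because $r'(e)\in C\cup\{v'\}$. In particular $v\in U'$. Since $r$ and $r'$ agree away from $e$, the set $U'$ contains the basin of $(v,\cc,r)$. Thus basins never shrink along an arc, and $\D$ is block triangular when the states are grouped by basin.

A state has basin $U$ if and only if $r(e)\in e\setminus U$ for every $e\not\subseteq U$, and its restriction to $H[U]$ is a state of $\G_U$. An arc along an edge $e\not\subseteq U$ leaves this block, because the new basin contains $e$. So the block consists of $q_U$ disjoint copies of $\G_U$. The same holds after the bank states are deleted.
\end{proof}

\begin{prop}\label{size}
If $m\ge1$, then each $\G_U$ has at most $n(3k)^{|C|}(km)^{\beta+|C|}$ states. In particular, each $\R_U$ has at most $n(km)^\beta$ states.
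\end{prop}

\begin{proof}
There are at most $n$ positions $v$ and at most $\binom{k|B|}{|B|}\le(3k)^{|C|}$ configurations. Fix $v$, and consider the incidence graph between $U$ and the outer edges of $H[U]$. Build the basin step by step from $S=(C\cap U)\cup\{v\}$. When $r(e)$ has been reached, attach $e$ to $r(e)$, and attach the vertices of $e$ not yet reached to $e$. The result is a spanning forest of the incidence graph with one tree rooted at each vertex of $S$, and it determines $r$. Such a forest omits exactly $(k-1)m'(U)-|U|+|S|\le\beta+|C|$ incidences, out of at most $km$.
\end{proof}

\subsection{Formulas from firing graphs}
The next proposition is the key step. We extend each $\om\in\Omega^{E'}$ to $E$ by putting $\om_e=1$ for $e\subseteq C$.

\begin{prop}\label{key}
Let $w\in C\subseteq V$ and $\D=\D(H,C)$. Then
\[\prod_{\om\in\Omega^{E'}}P_{H,w}^\om=\bigl(\chi(\D)/\chi(\D^-)\bigr)^{k^{|V\setminus C|}}.\]
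\end{prop}

\begin{proof}
If $n=1$, both sides equal $\la$. Let $n\ge2$. We deform both sides by a parameter $t$, so that all zeros in the Poisson formula become simple. Write $\la=1/\varepsilon$ and $t=\tau/\varepsilon$, and let $(\varepsilon,\tau)$ be close to $(0,1)$ with $\varepsilon\ne0$.

\emph{Step 1: the resultants.} Let $Q^\om(\la,t)$ be the resultant of $G_w$ and the forms $G_v-tx_w^k$ for $v\ne w$, divided by $(\Pi_{H-w}^\om)^k$. Thus $Q^\om(\la,0)=P^\om_{H,w}$. Put $x_w=1$ and $y_e=\om_e\x_e$. The forms become
\[g_w=\la-\sum_{e\ni w}y_e,\qquad g_v=\la x_v^k-\sum_{e\ni v}y_e-t\quad(v\ne w).\]
At $(\varepsilon,\tau)=(0,1)$ the equations $\varepsilon g_v=0$ for $v\ne w$ read $x_v^k=1$. By the implicit function theorem, for each $\om$ and each $\zeta\in\Omega^{V\setminus\{w\}}$ they have a unique solution near $\zeta$. Let $g(\om,\zeta)$ be the value of $g_w$ at this solution. Since $\Pi_{H-w}^\om(\la)\ne0$ for large $|\la|$, Lemma \ref{poisson}(ii) gives $Q^\om=\prod_\zeta g(\om,\zeta)$.

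For $\delta\in\Omega^{V\setminus C}$, replace $x_v$ by $\delta_vx_v$ for $v\notin C$, and $\om_e$ by $\om_e/\delta_{e\setminus C}$. This changes no $x_v^k$ and no $y_e$. So, if $T$ is the set of pairs $(\om,\zeta)$ with $\zeta_v=1$ for all $v\notin C$, then
\begin{equation}\label{prodQ}
\prod_\om Q^\om=\Bigl(\prod_{(\om,\zeta)\in T}g(\om,\zeta)\Bigr)^{k^{|V\setminus C|}}.
\end{equation}

\emph{Step 2: the matrix.} Let $N$ be the digraph with one arc from each non-bank state $(v,\cc,r)$ to $\langle\cc,r\rangle$. Put $M=\la I-\D-tN$, and let $M^-$ be its principal submatrix on the non-bank states. An arc of $N$ between non-bank states lowers $|\cc|$, so $N^-$ is nilpotent. As $\varepsilon M^-$ is close to $I-N^-$, the matrix $M^-$ is invertible. Let $S$ be its Schur complement in $M$. It is indexed by the bank states, and $\det S=\det M/\det M^-$.

\emph{Step 3: the eigenvectors.} Fix $(\om,\zeta)\in T$ and the corresponding solution $\x$, which has no zero coordinate. For each outer edge $e$ define $\eta_e\colon e\to\mathbb{C}\setminus\{0\}$ by
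\[\eta_e(\max e)=1,\qquad y_e\,\eta_e(a)=x_{\sigma_e(a)}^k\,\eta_e(\sigma_e(a))\quad(a\in e).\]
These conditions are consistent around the cycle, because $y_e^k=\prod_{a\in e}x_a^k$. Put $\eta(r)=\prod_{e\in E'}\eta_e(r(e))$ and
\[\xi(v,\cc,r)=x_v^k\,\x^{\cc}\,\eta(r).\]
Then $\xi(\langle\cc,r\rangle)=\x^\cc\eta(r)$. Under both (F1) and (F2), the arc along $e$ from $(v,\cc,r)$ therefore ends at a state where $\xi$ equals $y_e\x^\cc\eta(r)$. Hence
\[(M\xi)(v,\cc,r)=g_v(\x)\,\x^\cc\,\eta(r).\]
This vanishes for $v\ne w$. So the restriction $\xi_0$ of $\xi$ to the bank states satisfies $S\xi_0=g(\om,\zeta)\xi_0$.

Identify the bank state $(w,\cc,r)$ with $(\cc,j)\in\Z_k^B\times\Z_k^{E'}$, where $r(e)$ is the $j_e$-th vertex of $e$. As $(\varepsilon,\tau)\to(0,1)$,
\[\xi_0(\cc,j)\longrightarrow\zeta^\cc\prod_{e\in E'}(\om_e\zeta_{e\cap B})^{j_e}.\]
When $(\om,\zeta)$ runs over $T$, these limits run once over all characters of $\Z_k^B\times\Z_k^{E'}$. So the vectors $\xi_0$ form a basis for $(\varepsilon,\tau)$ near $(0,1)$, and $\det S=\prod_Tg(\om,\zeta)$.

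By \eqref{prodQ}, the identity $\prod_\om Q^\om=(\det M/\det M^-)^{k^{|V\setminus C|}}$ holds on a nonempty open set of pairs $(\la,t)$. It is therefore an identity of rational functions. Neither denominator vanishes identically at $t=0$, and putting $t=0$ completes the proof.
\end{proof}

\begin{cor}\label{keycor}
\begin{enumerate}
\item[(i)] If $C$ is a base and $w\in C$, then
\[P_{H,w}=\bigl(\chi(\D(H,C))/\chi(\D(H,C)^-)\bigr)^{k^{|V\setminus C|-|E'|}}.\]
\item[(ii)] For every $H$ with $n\ge1$, $\ \prod_{\om\in\Omega^E}\Pi_H^\om=\chi(\D(H,\varnothing))^{k^{n-1}}$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Lemma \ref{base}(ii), every $\om\in\Omega^{E'}$ is produced by a substitution $x_v\mapsto\delta_vx_v$ with $\delta_v\in\Omega$. Such a substitution does not change a resultant of forms of degree $k$. So all $k^{|E'|}$ factors $P^\om_{H,w}$ in Proposition \ref{key} are equal. Both sides of (i) are quotients of monic polynomials, so we may take roots.

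(ii) The case $n=1$ is clear. Let $n\ge2$ and $w\in V$, and note that $\D=\D(H,\{w\})$ equals $\D(H,\varnothing)$. A closed walk that uses an edge $e$ turns its rotor fully, and so brings the token to every vertex of $e$. Hence the arcs of $\D^-$ along edges containing $w$ lie on no directed cycle. Deleting them leaves $k^{\deg w}$ copies of $\D(H-w,\varnothing)$. By induction,
\[\chi(\D^-)^{k^{n-1}}=\chi(\D(H-w,\varnothing))^{k^{n-1+\deg w}}=\prod_{\om\in\Omega^E}(\Pi_{H-w}^\om)^k.\]
So the denominators in Proposition \ref{key} cancel.
\end{proof}

\section{Characteristic polynomials of uniform hypergraphs}

\subsection{The product formulas}
For $U,C\subseteq V$ define
\begin{equation}\label{nu}
\nu_C(U)=\sum_{X\subseteq V\setminus(U\cup C)}(-1)^{n-|U|-|X|}\,k^{|X|}\prod_{\substack{e\in E\\ \varnothing\ne e\setminus U\subseteq X}}\frac{|e\setminus U|}{k}.
\end{equation}
Only edges meeting both $U$ and its complement affect the product.

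\begin{thm}\label{main}
Let $H$ be any $k$-uniform hypergraph, let $C$ be a base of $H$, and let $w\in C$. Then
\[\phi_H(\la)=\phi_{H-w}(\la)^{k-1}\prod_{w\in U\subseteq V}\theta_U(\la)^{b_U},\qquad b_U=k^{|U\setminus C|-m'(U)}\,\nu_C(U),\]
where $\theta_U$ and $\nu_C(U)$ are given by \eqref{factors} and \eqref{nu}. The exponents $b_U$ are integers.
\end{thm}

\begin{proof}
Let $w\in W\subseteq V$. By Lemma \ref{base}(i), $C\cap W$ is a base of $H[W]$. Corollary \ref{keycor}(i) and Proposition \ref{blocks}, applied to $H[W]$, give
\[P_{H[W],w}=\prod_{C\cap W\subseteq U\subseteq W}\theta_U^{\,b(U,W)},\qquad
b(U,W)=k^{|W\setminus C|-m'(W)}\prod_{e\subseteq W,\ e\not\subseteq U}|e\setminus U|.\]
Each $b(U,W)$ is an integer by Lemma \ref{base}(ii). Substitute this in the last identity of Lemma \ref{mobius}. For a fixed $U$, the sets $W$ that occur are $U\cup X$ with $X\subseteq V\setminus(U\cup C)$. The edges in the product defining $b(U,W)$ meet $X$, so they are outer, and there are $m'(W)-m'(U)$ of them. Therefore $\sum_W(-1)^{n-|W|}b(U,W)=b_U$.
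\end{proof}

Since $C\setminus\{w\}$ is a base of $H-w$, the theorem can be applied $|C|$ times. What remains is the $\Z_k$-acyclic hypergraph $H[V\setminus C]$, which is covered by the next theorem. If $k\ge3$, $m\ge1$ and $C$ is the $2$-core, then every digraph used has at most $n(3k)^{3\beta}(km)^{4\beta}$ vertices, by Lemma \ref{base}(iv) and Proposition \ref{size}.

\begin{thm}\label{closed}
Let $H$ be any $k$-uniform hypergraph. Let $U$ run over the nonempty sets for which $H[U]$ is connected, and put $a_U=k^{|U|-1-m(U)}\nu_\varnothing(U)$. Then
\begin{equation}\label{mean}
\prod_{\om\in\Omega^E}\phi_H^\om(\la)=\prod_U\psi_U(\la)^{k^ma_U}.
\end{equation}
If $H$ is $\Z_k$-acyclic, then the $a_U$ are integers and
\begin{equation}\label{acyc}
\phi_H(\la)=\prod_U\psi_U(\la)^{a_U}.
\end{equation}
Conversely, if the $k^m$-th powers of the two sides of \eqref{acyc} agree, then $H$ is $\Z_k$-acyclic.
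\end{thm}

\begin{proof}
For $W\ne\varnothing$, Corollary \ref{keycor}(ii) and Proposition \ref{blocks} give
\[\prod_{\om\in\Omega^E}\Pi^\om_{H[W]}=\prod_{U\subseteq W}\psi_U^{\,k^ma(U,W)},\qquad
a(U,W)=k^{|W|-1-m(W)}\prod_{e\subseteq W,\ e\not\subseteq U}|e\setminus U|.\]
As $\sum_{W\supseteq U}(-1)^{n-|W|}a(U,W)=a_U$, Lemma \ref{mobius} yields \eqref{mean}.

Let $H$ be $\Z_k$-acyclic. Then $m(W)\le|W|-1$ by Lemma \ref{base}(i)--(iii), so the $a_U$ are integers. As in the proof of Corollary \ref{keycor}(i), $\Pi^\om_{H[W]}$ does not depend on $\om$. Hence neither does $\phi_H^\om$, and \eqref{acyc} follows.

For the converse we use the following consequence of the trace formula of Shao, Qi and Hu \cite{SQH}. The $j$-th power sum of the roots of $\phi_H^\om$ is $\sum_zT_z\om^z$, summed over $z\in\N^E$ with $|z|=j$, where $T_z\ge0$ does not depend on $\om$. Moreover, take $z(e)$ copies of each edge $e$, choose a root in each copy, and draw arcs from it to the other vertices of the copy. If the resulting digraph has an Euler tour, then $T_z>0$.

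Suppose that $H$ is not $\Z_k$-acyclic. Then there is a nonzero $z\colon E\to\{0,\dots,k-1\}$ such that every $d_v=\sum_{e\ni v}z(e)$ is divisible by $k$. We may assume that its support is connected. In the incidence graph of the copies, split each vertex $v$ into $d_v/k$ vertices of degree $k$. This gives a $k$-regular bipartite graph, which has a perfect matching. The matching makes each $v$ the root of exactly $d_v/k$ copies. Then $v$ has indegree and outdegree $(k-1)d_v/k$, so $T_z>0$.

Averaging over $\om$ removes the term $T_z\om^z$ and keeps only those terms whose exponents are all divisible by $k$. So the average of the $|z|$-th power sums is strictly smaller than the power sum for $\phi_H$. Thus the left side of \eqref{mean} is not $\phi_H^{k^m}$.
\end{proof}

\subsection{Hypertrees, starlike hypergraphs and tight paths}
We first recover the known formulas.

\begin{cor}[\cite{LSF}]\label{lsf}
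Let $H$ be a hypertree, $b=(k-1)^{k-1}$ and $c=k^{k-2}$. Then $\phi_H$ is the product of the matching polynomials of its subtrees, where a subtree with $s$ edges that meets $\partial$ further edges has exponent $c^s(b-c)^\partial b^{m-s-\partial}$.
\end{cor}

\begin{proof}
Use \eqref{acyc} and Example \ref{tree}. We have $k^{|U|-1-s}=c^s$. The sets $e\setminus U$ for the $\partial$ further edges are disjoint and of size $k-1$, so the sum \eqref{nu} factors. Each such set contributes $(k-1)^{k-1}-k^{k-1}/k=b-c$. Each of the remaining $(k-1)(m-s-\partial)$ vertices outside $U$ contributes $k-1$.
\end{proof}

\begin{exm}
Let $H$ be starlike with centre $w$, and take $C=\{w\}$. Then $\theta_U=1$ unless $H[U]$ is connected, that is, unless it consists of the first $s_i$ edges of the $i$-th leg for each $i$. In that case $\G_U$ has one bank state, and the states reachable from it form $\R_U$. Summing over the first returns to this state gives
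\[\theta_U=\la-\la^{1-k}\sum_ih_{s_i},\qquad h_0=0,\quad h_s=(1-\la^{-k}h_{s-1})^{-1}.\]
Also $b_U=a_U$ is the exponent in Corollary \ref{lsf}. In the notation of \cite{BFWZ}, $h_s=g^{s-1}(1)$ and $b_U=\prod_i\mu_{n_i,k}(s_i)$. So Theorem \ref{main} becomes \cite[Theorem 5.1]{BFWZ}.
\end{exm}

The \emph{tight path} $T_n$ has vertex set $[n]$, and its edges are all sets of $k$ consecutive integers.

\begin{cor}
Put $\pi_j=\prod_{i=1}^j\min(i,k)$ and $\epsilon_q=\pi_q-\sum_{j=0}^{q-1}\pi_j(k-1)^{q-1-j}$. Then
\[\phi_{T_n}(\la)=\la^{a}\prod_{l=k}^n\psi_{[l]}(\la)^{k^{k-2}\sum_{p+q=n-l}\epsilon_p\epsilon_q},\]
where $p,q\ge0$ and the integer $a$ is determined by the degree $n(k-1)^{n-1}$.
\end{cor}

\begin{proof}
A connected $U$ is a single vertex, for which $\psi_U=\la$, or an interval of length $l\ge k$. For an interval, $|U|-1-m(U)=k-2$, and \eqref{nu} is a product of two sums, one for each side of $U$. On a side with $q$ vertices, group the sets $X$ by the length $j$ of their run of consecutive vertices next to $U$. The sets with a given $j<q$ contribute $-\pi_j(k-1)^{q-1-j}$, and the set with $j=q$ contributes $\pi_q$.
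\end{proof}

For $k=3$ we have $\epsilon_0=1$, $\epsilon_1=0$ and $\epsilon_q=-2^{q-2}$ for $q\ge2$, so negative exponents do occur. Here $\R_{[4]}$ has ten states and $\psi_{[4]}=\la^7(\la^3-4)$, whence $\phi_{T_4}=\la^{23}(\la^3-4)^3$.

\begin{exm}\label{large}
Without a bound on $\beta$, matrices of polynomial size cannot suffice. Let $k\ge4$ and let $p_1,\dots,p_q$ be the first $q$ primes. Take vertices $u,u',v_1,\dots,v_q$ and, for each $i$, take $p_i$ edges consisting of $u,u',v_i$ and $k-3$ new vertices. Put $y_e=\sqrt{p_i}$ on these edges, and define positive numbers $\la$ and $x_v$ by
\[\la^k=\Bigl(\sum_ip_i^{3/2}\Bigr)^2,\qquad \la x_v^k=\sum_{e\ni v}y_e.\]
Then $\x_e=y_e$ for all $e$, so $\la$ is an eigenvalue. Its algebraic degree is at least $2^{q-1}$, while $n=O(kq^2\log q)$. So any expression of $\phi_H$ as a product of powers of characteristic polynomials of integer matrices uses a matrix of order at least $2^{q-1}$.
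\end{exm}

\section{A single digraph}

For a hypertree the exponents are nonnegative, so $\phi_H$ is the characteristic polynomial of a disjoint union of firing graphs. We now show that a suitable digraph exists for every hypergraph. Three known results are needed.

\begin{lem}[Cayley; see {\cite[Chapter 13 and Appendix A]{GKZ}, \cite{Ch}}]\label{cayley}
Let $0\to K_n\to\dots\to K_0\to0$ be an exact complex of vector spaces with finite bases. Split the basis of $K_j$ as $X_j\sqcup Y_j$, with $X_0=Y_n=\varnothing$, so that the submatrix $M_j$ of the differential from $X_j$ to $Y_{j-1}$ is square and invertible. Then the determinant of the complex, $\prod_j(\det M_j)^{(-1)^{j-1}}$, is independent of the splitting up to sign. If $\Res(F_1,\dots,F_n)\ne0$, then the Koszul complex of the $F_i$ in degree $1+\sum_i(d_i-1)$ is exact, and its determinant in the monomial bases is $\pm\Res(F_1,\dots,F_n)$.
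\end{lem}

\begin{lem}\label{pf}
Let $H$ be connected with at least one edge, and let $\rho$ be the largest modulus of a root of $\phi_H$.
\begin{enumerate}
\item[(i)] \cite{FGH,YY} The number $\rho$ has a positive eigenvector $\x$. For any eigenvalue of modulus $\rho$, the moduli of the entries of an eigenvector are proportional to $\x$.
\item[(ii)] \cite{Z2} The multiplicity of $\rho$ in $\phi_H$ is the number of its eigenvectors up to scalars.
\end{enumerate}
\end{lem}

\begin{lem}[Kim, Ormes and Roush \cite{KOR}]\label{kor}
Let $g\in\Z[t]$ have a formal expansion $g=\prod_{j\ge1}(1-t^j)^{o(j)}$ with all $o(j)\ge0$; equivalently, let its net traces $j\,o(j)$ be nonnegative. Suppose that $g$ has a simple positive zero which is strictly smaller in modulus than its other zeros. Then $g=\det(I-tD)$ for some digraph $D$.
\end{lem}

\begin{thm}\label{single}
For every uniform hypergraph $H$ there are a digraph $D$ and an integer $j\ge0$ such that $\chi(D)=\la^j\phi_H(\la)$.
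\end{thm}

\begin{proof}
The characteristic polynomial of a disjoint union is a product of powers of those of its components \cite{CD}. So assume that $H$ is connected and has an edge. Put $d=k-1$ and
\[\Phi=\Res\Bigl(x_v^d-t_v\sum_{e\ni v}\x_{e\setminus\{v\}}\colon v\in V\Bigr)\in\Z[t_v\colon v\in V].\]
Let $\varphi(t)$ be the result of putting all $t_v=t$. Then $\phi_H(\la)=\la^{nd^{n-1}}\varphi(1/\la)$. Since isolated vertices may be added, it suffices to find $D$ with $\det(I-tD)=\varphi(t)$. We split $\varphi$ into factors that satisfy Lemma \ref{kor}.

\emph{Step 1: classes of configurations.} We use the dollar game of \cite{BFWZ}. A vertex $v$ is \emph{loaded} in $\cc\in\Z^V$ if $\cc(v)\ge d$, and firing it on an edge $e\ni v$ adds $\one_e-k\one_v$ to $\cc$. Let $L$ be the lattice generated by these vectors. By connectivity it contains all $k(\one_u-\one_v)$, so it has finite index $s$ in $L_0=\{\cc\in\Z^V\colon|\cc|=0\}$. The vectors with $|\cc|=n(d-1)+1$ therefore form $s$ classes $\gamma$ modulo $L$.

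Consider a finite digraph of such vectors, in each of which either no vertex is fired or one loaded vertex is fired, with one arc for each of its edges. We claim:
\begin{itemize}
\item[$(*)$] In a strong component with no outgoing arc, either no vertex is fired or every vertex is fired.
\end{itemize}
Otherwise some edge contains a vertex that is fired and a vertex $u$ that is not. Then an arc of the component raises $\cc(u)$ and none lowers it, which is impossible.

Each class contains a nonnegative vector. Indeed, fix $w$ and start from a member that is nonnegative away from $w$. Repeatedly fire the first loaded vertex other than $w$. Finitely many vectors are reachable, so by $(*)$ one of them has no loaded vertex other than $w$. This vector has $\cc(w)\ge d$.

\emph{Step 2: the factors.} The $j$-th term of the Koszul complex in degree $n(d-1)+1$ has a basis of pairs $(\cc,I)$. Here $\cc\in\N^V$, $|\cc|=n(d-1)+1$, and $I$ is a set of $j$ loaded vertices. The pair stands for $\x^{\cc-d\one_I}$ times the exterior basis element indexed by $I$. The differential is
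\[(\cc,I)\mapsto\sum_{v\in I}\pm\Bigl((\cc,I\setminus\{v\})-t_v\sum_{e\ni v}(\cc+\one_e-k\one_v,I\setminus\{v\})\Bigr).\]
So the complex is a direct sum over the classes $\gamma$.

Order $V$ with an arbitrary vertex $w$ last. Each $\cc$ has a loaded vertex; let $f(\cc)$ be the first one. In the summand for $\gamma$, let $X_j$ consist of the pairs with $f(\cc)\in I$, and let $Y_j$ consist of the others. Match the row $(\cc,I)$ of $M_j$ with the column $(\cc,I\setminus\{f(\cc)\})$. After changing the signs of rows, $M_j$ is the identity matrix when all $t_v=0$. By Lemma \ref{cayley},
\[\Phi_\gamma=\prod_j(\det M_j)^{(-1)^{j-1}}\]
does not depend on the order, and $\Phi=\prod_\gamma\Phi_\gamma$. Each $\Phi_\gamma$ is an integer power series with constant term $1$.

We have $M_1=I-A$, where $A$ is the weighted digraph on the nonnegative vectors of $\gamma$ in which $f(\cc)$ is fired, each arc having weight $t_{f(\cc)}$. Now let $j\ge2$. Then $f(\cc)\ne w$ for each row $(\cc,I)$, so the matching preserves the property of containing $w$. Rows without $w$ have nonzero entries only in columns without $w$. The variable $t_w$ occurs only where a row with $w$ meets a column without $w$. Hence $\det M_j$ is free of $t_w$, and
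\begin{equation}\label{free}
\Phi_\gamma/\det(I-A)\quad\text{does not depend on }t_w.
\end{equation}
As $w$ is arbitrary, the reduced denominator of $\Phi_\gamma$ involves no variable. So $\Phi_\gamma$ is a polynomial with integer coefficients.

Write uniquely $\Phi_\gamma=\prod_{\alpha}(1-\mathbf{t}^\alpha)^{o_\gamma(\alpha)}$, with $0\ne\alpha\in\N^V$ and integer exponents. The corresponding exponent for $\det(I-A)$ counts the primitive closed walks of weight $\mathbf{t}^\alpha$ up to rotation. Choosing $w$ with $\alpha(w)>0$ in \eqref{free}, we get $o_\gamma(\alpha)\ge0$. Putting all $t_v=t$, we obtain
\[\varphi=\prod_\gamma\varphi_\gamma,\qquad \varphi_\gamma=\prod_{j\ge1}(1-t^j)^{o_\gamma(j)}\in\Z[t],\qquad o_\gamma(j)\ge0.\]

\emph{Step 3: the smallest zeros.} Let $\rho$ and $\x$ be as in Lemma \ref{pf}, and let $A_0$ be $A$ with all weights $1$. The positive vector $(\x^\cc)_\cc$ is an eigenvector of $A_0$ for $\rho$. So a strong component of $A_0$ with no outgoing arc has spectral radius $\rho$. By $(*)$ it contains some $\cc$ with $f(\cc)=w$. By \eqref{free}, the nonnegative series $-\log\varphi_\gamma$ dominates $\sum_{j\ge1}(A_0^j)_{\cc\cc}t^j/j$ coefficientwise, and the latter has radius of convergence $1/\rho$. On the other hand $\varphi_\gamma$ divides $\varphi$, so it has no zero with $|t|<1/\rho$. Pringsheim's theorem now gives $\varphi_\gamma(1/\rho)=0$.

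Let $\kappa/\rho$ be any zero of $\varphi$ with $|\kappa|=1$. By Lemma \ref{pf}(i), each eigenvector for $\rho/\kappa$ is a multiple of some $(\zeta_vx_v)_v$ with $|\zeta_v|=1$. Equality in the triangle inequality gives
\begin{equation}\label{phase}
\kappa\,\zeta_{e\setminus\{v\}}=\zeta_v^{\,d}\qquad(v\in e\in E).
\end{equation}
For $\kappa=1$ this says that $\zeta$ is a character of $\Z^V/L$. Up to scalars, $\zeta$ is determined by its restriction to $L_0/L$. So $\rho$ has multiplicity at most $s$ by Lemma \ref{pf}(ii). Hence $1/\rho$ is a simple zero of each of the $s$ factors $\varphi_\gamma$.

For general $\kappa$, the substitution $x_v\mapsto\zeta_vx_v$ and \eqref{phase} give $\varphi(\kappa t)=\varphi(t)$. So $\kappa$ has a finite order $q$, and $\varphi$ is a polynomial in $t^q$. If $q\nmid j$, then $\sum_\gamma o_\gamma(j)=0$, so every $o_\gamma(j)$ vanishes.

Fix $\gamma$, put $h=\gcd\{j\colon o_\gamma(j)>0\}$, and write $\varphi_\gamma(t)=g(t^h)$. We have just shown that $\kappa^h=1$ for every $\kappa$ as above. So $\rho^{-h}$ is the only zero of $g$ of smallest modulus, and it is simple. Lemma \ref{kor} gives a digraph for $g$. Replacing each of its arcs by a directed path of length $h$ gives a digraph $D_\gamma$ with $\det(I-tD_\gamma)=\varphi_\gamma$. Take $D$ to be the disjoint union of the $D_\gamma$.
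\end{proof}

\section{Conclusion}

Theorems \ref{main} and \ref{closed} express the characteristic polynomial of every uniform hypergraph through explicit firing graphs. Dollars are needed only on a base, and every other edge is handled by a rotor. In particular, the multiplicity of each eigenvalue of a $\Z_k$-acyclic hypergraph, including zero, is $\sum_Ua_U$ times its multiplicity in $\R_U$. This applies to all power hypergraphs, whose multiplicities were asked about at the end of \cite{BFWZ} and first obtained, through spectral moments, in \cite{CDB}.

The gain is greatest for sparse hypergraphs. When $C=V$ there are no rotors, and the firing graphs are exponentially large, as are the matrices in the classical formulas. Example \ref{large} shows that superpolynomial size cannot be avoided in general. The digraph of Theorem \ref{single} is obtained from Lemma \ref{kor}, and we have no bound on its order. We do not know whether it can always be chosen with exactly $n(k-1)^{n-1}$ vertices, as it can for hypertrees.

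\end{document}
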